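\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

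\title{A short computation of the resonances of rational Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Slipantschuk, Bandtlow and Just which expresses the
resonances of bidisk-preserving Anosov diffeomorphisms of the two-torus through fixed point
multipliers. The argument uses only the Fourier matrix of the composition operator. One
non-stationary phase estimate shows that the operator is trace-class, and one residue computation
sums the diagonal. The existence of maps with stretched-exponentially decaying resonances in every
Anosov homotopy class is recovered as a consequence.
\end{abstract}

\tableofcontents

\section{Introduction}

The rates at which an Anosov diffeomorphism $T$ mixes are governed by its \emph{Pollicott--Ruelle
resonances}. These are the eigenvalues of the composition operator $C_T\colon f\mapsto f\circ T$ on
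a space adapted to the stable and unstable directions. For analytic maps they can be studied by
means of trace-class operators, as was shown by Rugh \cite{Ru} on surfaces, by Faure and Roy
\cite{FR} for perturbations of linear toral maps, and by J\'ez\'equel \cite{J} in general.

Locating the resonances is a separate problem. Adam \cite{A} proved that generic perturbations of
linear toral maps have non-trivial ones, and complete spectra of particular families were found in
\cite{SBJ17,PS}. Slipantschuk, Bandtlow and Just \cite{SBJ} then explained these examples. If $T$
and $T^{-1}$ each preserve a pair of bidisks attached to the torus, the resonances are products of
the multipliers of fixed points lying in those bidisks. This theorem has since been used to show
that the stretched-exponential upper bound for resonances is optimal on the two-torus \cite{J}, and
in work on double exponential mixing \cite{Sh}.

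The proof in \cite{SBJ} develops Hardy spaces on log-conical Reinhardt domains, together with their
boundary values and duals. It bounds sixteen blocks of $C_T$ between such spaces and factorises
$C_T$ through a trace-class embedding. The traces are then evaluated with the help of the
Rudin--Stout theorem on inner functions and a trace formula for holomorphic contractions. The
purpose of this note is to show that none of this is needed. Moving the torus of integration along
the gradient of the phase bounds all Fourier matrix entries of $C_T$ at once, and the hyperbolicity
assumption enters through a single inequality for $2\times2$ matrices. Over each quadrant of $\Z^2$
the diagonal entries form a geometric series, which is summed by Rouch\'e's theorem.

Several of the ideas come from earlier work. Proving the trace-class property through exponential
decay of a weighted Fourier matrix is the strategy of \cite{FR}. The gradient deformation is a
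standard device of analytic microlocal analysis, and our weight is an escape function in the sense
of \cite{FRS,J}. The weight itself, the splitting of the trace into quadrants, the passage to
$T^{-1}$ on two of them, and most of the maps in Section~\ref{sec:decay} are taken from \cite{SBJ}.
Lemma~\ref{lem:residue} is a form of a classical trace formula, see \cite{R1}. No result of these
papers is assumed.

\subsection{Statement of results}

Let $\T^2=\{z\in\C^2\colon |z_1|=|z_2|=1\}$, with normalised Lebesgue measure
$d\mu=\frac{dz_1}{2\pi i z_1}\frac{dz_2}{2\pi i z_2}$, and write $z^n=z_1^{n_1}z_2^{n_2}$ for
$n\in\Z^2$. Absolute values, exponentials, logarithms and inequalities of vectors and matrices are
understood entrywise, and $\|\cdot\|$ is the Euclidean norm. A map $T$ of $\T^2$ has a lift
$\tilde T\colon\R^2\to\R^2$ with $T(e^{ix})=e^{i\tilde T(x)}$.

For a weight $\nu\colon\Z^2\to\R_{>0}$, let $H_\nu$ be the Hilbert space of formal series
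$\sum f_nz^n$ with $\sum|f_n|^2\nu(n)^2<\infty$. The Laurent polynomials are dense in it. The weight
is \emph{cone-wise exponential} if $\log\nu$ is linear on each of finitely many cones partitioning
the plane.

We say that a diffeomorphism $T$ of $\T^2$ satisfies \emph{(sec)} if there are $P\in\GL(\R)$ and
$\delta^+,\delta^-\in\R^2_{>0}$ such that, for all $x$, the matrix $B=P^{-1}(D_x\tilde T)P$ obeys
\begin{gather}
B>0\quad\text{or}\quad B<0,\label{eq:cone}\\
|B|\,\delta^+>\delta^+\quad\text{and}\quad|B^{-1}|\,\delta^->\delta^-.\label{eq:exp}
\end{gather}
If one can take $P=\I$, we say that $T$ satisfies \emph{(p-sec)}. These are the conditions of
\cite[Section~2.2]{SBJ} written in coordinates: \eqref{eq:cone} is the strict invariance of a
constant cone, and \eqref{eq:exp} is the strong expansion of that cone and, under the inverse, of
its complement. They are $C^1$-open, and they imply that $T$ is Anosov by the usual cone criterion.
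With $E=\mat100{-1}$ we have
\begin{equation}\label{eq:inverse}
EB^{-1}E=\pm|B^{-1}|\qquad\text{whenever $B\ge0$ or $B\le0$}.
\end{equation}
For matrices of this kind, \eqref{eq:exp} is therefore inherited by products.

\begin{theorem}[{\cite[Theorem~1.1]{SBJ}}]\label{thm:A}
If the analytic Anosov diffeomorphism $T$ of $\T^2$ satisfies (sec) and $w\colon\T^2\to\C$ is
analytic, then $f\mapsto w\cdot f\circ T$ extends from the Laurent polynomials to a trace-class
operator on $H_\nu$, for some cone-wise exponential weight $\nu$.
\end{theorem}

The main theorem identifies the spectrum for $w=1$. Let $\hat\C$ be the Riemann sphere and $\D$ the
open unit disk. For $\sigma\in\{\pm1\}^2$ and $\ell=\pm1$ put
\[
D^\sigma=\{z\in\hat\C^2\colon|z_1|^{\sigma_1}>1,\ |z_2|^{\sigma_2}>1\},\qquad
\Sigma^\ell=\{\sigma\colon\sigma_1\sigma_2=\ell\},
\]
so that $D^{(-1,-1)}=\D^2$. Let $\cN^1=\N_0^2\setminus\{0\}$ and $\cN^{-1}=\N^2$. A holomorphic
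extension to $D^\sigma$ always means a holomorphic map on the union of $D^\sigma$ and a complex
neighbourhood of $\T^2$. The \emph{multipliers} of a fixed point are the two eigenvalues of the
derivative there, and the point is \emph{attracting} if both lie in $\D$.

\begin{theorem}[{\cite[Theorem~1.2]{SBJ}}]\label{thm:B}
Let $T$ and $\nu$ be as in Theorem~\ref{thm:A}, with $w=1$. Then
\[
\det(\Id-\zeta C_T)=(1-\zeta)\chi_T(\zeta),
\]
where $\chi_T$ is entire and has no zeros with $|\zeta|\le1$. Suppose further that $T$ satisfies
(p-sec) and that, for $\ell=\pm1$, the map $T^\ell$ extends to a holomorphic self-map of
$\bigcup_{\sigma\in\Sigma^\ell}D^\sigma$. Then $\chi_T=\chi_{T,1}\,\chi_{T,-1}$ with entire factors,
and for each $\ell$ exactly one of the following alternatives occurs.
\begin{enumerate}[(i)]
\item $T^\ell(D^\sigma)\subseteq D^\sigma$ for both $\sigma\in\Sigma^\ell$. Then $T^\ell$ has a
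unique fixed point $z^*_\sigma\in D^\sigma$, it is attracting, and its multipliers $\lambda_\sigma$
give
\[
\chi_{T,\ell}(\zeta)=\prod_{n\in\cN^\ell}\prod_{\sigma\in\Sigma^\ell}
(1-\zeta\,\ell^s\lambda_\sigma^n).
\]
Here $s=0$ if $T$ preserves orientation and $s=1$ otherwise. Moreover
$z^*_{-\sigma}=1/\overline{z^*_\sigma}$ and $\lambda_{-\sigma}=\overline{\lambda_\sigma}$.
\item $T^\ell(D^\sigma)\subseteq D^{-\sigma}$ for both $\sigma\in\Sigma^\ell$. Then $T^{2\ell}$ has
a unique fixed point in $D^\sigma$, it is attracting, and its multipliers $\lambda_\sigma$ give
\[
\chi_{T,\ell}(\zeta)=\prod_{n\in\cN^\ell}\prod_{\sigma\in\Sigma^\ell}
(1-\zeta^2\lambda_\sigma^n)^{1/2}.
\]
Moreover $\lambda_{-\sigma}=\lambda_\sigma$, and the two multipliers are both real or are conjugate
to each other.
\end{enumerate}
\end{theorem}

Finally, for $M\in\GL(\Z)$ let $\tau_M$ be the automorphism of $\T^2$ with lift $M$. For $a\in\D$
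let $b_a(z)=(z-a)/(1-\bar az)$ and $G_a(z_1,z_2)=(z_1,b_a(z_2))$. Let $\F$ be the group generated by
all $\tau_M$ and $G_a$, and put $M_k=\mat k110$. We list the eigenvalues of $C_T$ as
$(\Lambda_j)_{j\in\N}$, by decreasing modulus and with multiplicity.

\begin{theorem}[{cf.\ \cite[Theorem~1.3]{SBJ}}]\label{thm:C}
Let $\mathcal H$ be a homotopy class containing an Anosov diffeomorphism of $\T^2$, and let
$\eta>0$. Each of the following properties is realised by a non-linear $T\in\mathcal H\cap\F$
satisfying (sec):
\begin{enumerate}[(i)]
\item $-j^{-1/2}\log|\Lambda_j|\to\eta$;
\item $-j^{-1}\log|\Lambda_j|\to\eta$, provided that $\mathcal H$ preserves orientation;
\item $\chi_T=1$ and $T$ is not $C^1$-conjugate to an automorphism, provided that $\mathcal H$
contains no linear conjugate of $\tau_{M_1}$ or $\tau_{-M_1}$.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite[Theorem~1.2]{SBJ} the inclusions $T^\ell(D^\sigma)\subseteq D^{\pm\sigma}$ appear as the
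hypotheses of the two cases. We have placed them in the preamble because they have to be assumed:
Example~\ref{ex:poles} shows that they do not follow from the existence of extensions with values in
$\hat\C^2$.
\end{rem}

\begin{rem}
The printed statement of \cite[Theorem~1.3(iii)]{SBJ} excludes the classes of $M_k$, $k\ge1$, and
the construction given there does not apply to those of $-M_k$ either. Theorem~\ref{thm:C}(iii)
covers both for $k\ge2$. We have no proof for the class of $-M_1$, which that statement includes.
\end{rem}

Section~\ref{sec:trace} contains the proof of Theorem~\ref{thm:A} and of the first assertion of
Theorem~\ref{thm:B}. The product formulas are proved in Section~\ref{sec:res}.
Section~\ref{sec:decay} deduces Theorem~\ref{thm:C}. Nothing in Section~\ref{sec:decay} or in the
appendix is needed for the first two theorems.

\section{Composition operator for maps with a constant invariant cone}\label{sec:trace}

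\subsection{Decay of the Fourier matrix}

The matrix of $f\mapsto w\cdot f\circ T$ with respect to the monomials is
\[
L_{mn}=\int_{\T^2}w(z)\,T(z)^nz^{-m}\,d\mu,\qquad m,n\in\Z^2.
\]
Write $A_x=(D_x\tilde T)^\tp$. If $T$ is linear and $w=1$, then $L_{mn}=0$ unless $m=A_xn$. The next
lemma says that this remains true in general up to exponentially small errors.

\begin{lem}\label{lem:phase}
For analytic $T$ and $w$ there are $C,c>0$ such that, for all $(m,n)\ne(0,0)$,
\[
|L_{mn}|\le C\max_x\,\exp\Bigl(-c\,\frac{\|A_xn-m\|^2}{\|m\|+\|n\|}\Bigr).
\]
\end{lem}

\begin{proof}
Put $N=\|m\|+\|n\|$ and
\[
\Phi(x)=\langle n,\tilde T(x)\rangle-\langle m,x\rangle,\qquad
F(x)=w(e^{ix})e^{i\Phi(x)},\qquad v(x)=\frac{\nabla\Phi(x)}N=\frac{A_xn-m}N .
\]
Both $F$ and $v$ are periodic. The $C^1$ norm of $v$ is bounded independently of $m$ and $n$, and
$F$ is holomorphic on a strip around $\R^2$ which does not depend on them. Hence there is $t_0>0$,
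independent of $m$ and $n$, such that
\[
\xi\mapsto\frac1{(2\pi)^2}\int_{[0,2\pi]^2}F(x+\xi v(x))\,\det(\I+\xi D_xv)\,dx
\]
is holomorphic for $|\xi|<t_0$. For small real $\xi$ the map $x\mapsto x+\xi v(x)$ is a
diffeomorphism of the torus, so this function equals $L_{mn}$. It is therefore constant, and we may
evaluate it at $\xi=it$ with $0<t<t_0$.

After shrinking the strip, the second derivatives of $\Phi$ are $O(N)$ on it. Taylor's formula then
gives a constant $K$ with
\[
\im\Phi(x+itv)\ge t\langle\nabla\Phi,v\rangle-KNt^2\|v\|^2=(t-Kt^2)\,N\|v\|^2 .
\]
Fix $t$ so small that $c=t-Kt^2>0$. As $w$ and the determinant are uniformly bounded, the claim
follows.
\end{proof}

\subsection{The weight and the trace-class property}

Assume (sec). For $n\in\R^2$ write $u=P^\tp n$ and define
\[
g(n)=\begin{cases}\phantom{-}\langle\delta^+,|u|\rangle&\text{if }u_1u_2\ge0,\\
-\langle\delta^-,|u|\rangle&\text{if }u_1u_2<0.\end{cases}
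\]
This function is upper semicontinuous. Let $g_*\le g$ be the lower semicontinuous function obtained
by using the second formula also when $u_1u_2=0$.

\begin{lem}\label{lem:escape}
We have $g_*(A_xn)>g(n)$ for all $x$ and all $n\in\R^2\setminus\{0\}$.
\end{lem}

\begin{proof}
Put $v=P^\tp A_xn=B^\tp u$. If $u_1u_2\ge0$, then \eqref{eq:cone} gives $v_1v_2>0$ and
$|v|=|B|^\tp|u|$, so
\[
g_*(A_xn)=\langle|B|\delta^+,|u|\rangle>\langle\delta^+,|u|\rangle=g(n).
\]
If $v_1v_2\le0$, then $u_1u_2<0$ by the first case, and $|u|=|B^{-1}|^\tp|v|$ by \eqref{eq:inverse}.
Hence
\[
g(n)=-\langle|B^{-1}|\delta^-,|v|\rangle<-\langle\delta^-,|v|\rangle=g_*(A_xn).
\]
In the remaining case $u_1u_2<0<v_1v_2$, and then $g(n)<0<g_*(A_xn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
On the compact set of all $(x,m,n)\in(\R/2\pi\Z)^2\times\R^2\times\R^2$ with $\|m\|+\|n\|=1$,
consider
\[
q=c\,\|A_xn-m\|^2\qquad\text{and}\qquad h=g_*(m)-g(n).
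\]
By Lemma~\ref{lem:escape}, $h>0$ wherever $q=0$. The lower semicontinuous function $\max(q,h)$ is
thus positive, and so bounded below by some $\kappa>0$. Choose $\epsilon\in(0,1/2)$ with
$\epsilon\sup|h|\le\kappa/2$. At each point $q\ge\kappa$ or $h\ge\kappa$, and either way
$q+\epsilon h\ge\epsilon\kappa$.

Let $\nu=e^{-\epsilon g}$, which is cone-wise exponential. In the orthonormal basis $z^n/\nu(n)$ of
$H_\nu$ our operator has the entries $L_{mn}\nu(m)/\nu(n)$. Lemma~\ref{lem:phase}, the inequality
$g\ge g_*$ and homogeneity yield
\[
|L_{mn}|\,\frac{\nu(m)}{\nu(n)}\le Ce^{-\epsilon\kappa(\|m\|+\|n\|)}\qquad\text{for }(m,n)\ne(0,0).
\]
The entries are absolutely summable. The operator is therefore a sum of rank-one operators which
converges in trace norm.
\end{proof}

For $P=\I$, the weight just constructed is the quadrant-wise exponential weight of \cite{SBJ}.

\subsection{Iterates and the leading eigenvalue}

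From now on $w=1$. Suppose that $f$ is analytic on $\T^2$ and that its Fourier series lies in
$H_\nu$. The partial sums converge to $f$ both uniformly and in $H_\nu$, and Fourier coefficients
are continuous in both topologies. Hence $C_Tf$ is the Fourier series of $f\circ T$. By induction,
the matrix of $C_T^k$ with respect to the monomials is
\begin{equation}\label{eq:powers}
(C_T^k)_{mn}=\int_{\T^2}T^k(z)^nz^{-m}\,d\mu .
\end{equation}

The first assertion of Theorem~\ref{thm:B} expresses the mixing of $T$, and we derive it from two
classical results. They play no part in the proof of the product formulas.
\begin{enumerate}[(a)]
\item Every Anosov diffeomorphism of $\T^2$ is homotopic and topologically conjugate to a hyperbolic
automorphism \cite{F,M}. In particular, it is topologically mixing.
\item For a topologically mixing $C^2$ Anosov diffeomorphism there is a probability measure $\mu_T$
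such that $\int(f\circ T^k)f'\,d\mu\to\int f\,d\mu_T\int f'\,d\mu$ for all continuous functions $f$
and $f'$ \cite{Si,R2}.
\end{enumerate}

\begin{prop}\label{prop:gap}
The number $1$ is an algebraically simple eigenvalue of $C_T$, and all other eigenvalues lie in
$\D$.
\end{prop}

\begin{proof}
By \eqref{eq:powers}, (a) and (b), the entry $c_k=(C_T^k)_{mn}$ converges as $k\to\infty$ to
$\Pi_{mn}$, where $\Pi_{0n}=\int z^n\,d\mu_T$ and $\Pi_{mn}=0$ for $m\ne0$. The matrix $\Pi$ has
rank one. The resolvent $(\zeta-C_T)^{-1}$ is meromorphic on $\C\setminus\{0\}$, and its $(m,n)$
entry is $\sum_{k\ge0}c_k\zeta^{-k-1}$ for large $\zeta$. This series converges for $|\zeta|>1$. For
$|\lambda|=1$, Abel's theorem gives
\[
\lim_{r\downarrow1}\,(r\lambda-\lambda)\sum_{k\ge0}c_k(r\lambda)^{-k-1}
=\begin{cases}\Pi_{mn}&\text{if }\lambda=1,\\0&\text{otherwise.}\end{cases}
\]
A Laurent coefficient of the resolvent vanishes if all its entries do. So the only pole with
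$|\zeta|\ge1$ is $\zeta=1$, and the residue there, which is the spectral projection, has matrix
$\Pi$.
\end{proof}

\section{Resonances for maps preserving bidisks}\label{sec:res}

\subsection{The trace as a sum over quadrants}

Let $\phi$ be an analytic diffeomorphism of $\T^2$, and let $\omega=1$ if it preserves orientation
and $\omega=-1$ otherwise. Its Jacobian with respect to $\mu$ is
\begin{equation}\label{eq:jac}
J_\phi(z)=\omega\,\frac{z_1z_2}{\phi_1(z)\phi_2(z)}\,\det D\phi(z),
\end{equation}
where $D\phi$ is the complex derivative. Whenever the series converge absolutely, we set
\[
S_1(\phi)=\sum_{n\in\cN^1}\int_{\T^2}\phi(z)^nz^{-n}\,d\mu,\qquad
S_{-1}(\phi)=\sum_{n\in\cN^{-1}}\int_{\T^2}\phi(z)^nz^{-n}J_\phi(z)\,d\mu .
\]
Let $\iota(z)=(z_1,1/z_2)$, and put $R_1=T$ and $R_{-1}=\iota\circ T^{-1}\circ\iota$.

\begin{lem}\label{lem:split}
For $k\ge1$ we have $\Tr C_T^k=1+2\re S_1(R_1^k)+2\re S_{-1}(R_{-1}^k)$.
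\end{lem}

\begin{proof}
The trace is the absolutely convergent sum of the diagonal entries $d(n)=(C_T^k)_{nn}$. By
\eqref{eq:powers}, $d(0)=1$ and $d(-n)=\overline{d(n)}$. The lattice $\Z^2$ is the disjoint union of
$\{0\}$, $\pm\cN^1$ and $\pm E\cN^{-1}$, and the sum of $d$ over $\cN^1$ is $S_1(R_1^k)$. For
$n\in\cN^{-1}$, the substitution $y=\iota T^k(z)$ gives
\[
d(-En)=\int_{\T^2}(\iota T^kz)^{-n}(\iota z)^n\,d\mu(z)
=\int_{\T^2}y^{-n}R_{-1}^k(y)^n\,J_{R_{-1}^k}(y)\,d\mu(y).\qedhere
\]
\end{proof}

\subsection{Summation over one quadrant}

\begin{lem}\label{lem:residue}
Let $r\in\R^2_{>0}$. Suppose that a map $\phi$ and a function $W$ are holomorphic near the closed
bidisk $\{|z|\le r\}$, and that $|\phi|<r$ on it. Then $\phi$ has exactly one fixed point $z^*$ in
the bidisk, this point is attracting, and
\[
\sum_{n\in\N_0^2}\int_{|z|=r}W(z)\,\phi(z)^nz^{-n}\,d\mu=\frac{W(z^*)}{\det(\I-D\phi(z^*))}.
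\]
\end{lem}

\begin{proof}
Summing the geometric series turns the left-hand side into
\[
\frac1{(2\pi i)^2}\oint_{|z_2|=r_2}\oint_{|z_1|=r_1}
\frac{W(z)\,dz_1\,dz_2}{(z_1-\phi_1(z))(z_2-\phi_2(z))}.
\]
By Rouch\'e's theorem, for each $|z_2|\le r_2$ the function $z_1-\phi_1(z_1,z_2)$ has exactly one
zero $z_1=\xi(z_2)$ with $|z_1|<r_1$, and this zero is simple. Hence $\xi$ is holomorphic, with
$\xi'=\partial_2\phi_1/(1-\partial_1\phi_1)$. For $|z_2|=r_2$ the factor $z_2-\phi_2$ does not
vanish. The inner integral thus contributes the residue
$W/\bigl((1-\partial_1\phi_1)(z_2-\phi_2)\bigr)$, evaluated at $(\xi(z_2),z_2)$.

By Rouch\'e's theorem again, $z_2-\phi_2(\xi(z_2),z_2)$ has exactly one zero with $|z_2|<r_2$, and
this zero is simple. It gives the unique fixed point $z^*$. The outer residue is $W(z^*)$ divided by
\[
(1-\partial_1\phi_1)(1-\partial_2\phi_2-\xi'\,\partial_1\phi_2)=\det(\I-D\phi(z^*)).
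\]

For the last step we use the dilation trick of \cite{EH}. For some $\theta>1$ the map
$z^*+\theta(\phi-z^*)$ still sends the bidisk into itself, and it fixes $z^*$. Cauchy's estimates
for its iterates show that the powers of $\theta D\phi(z^*)$ are bounded. The multipliers therefore
have modulus at most $1/\theta$.
\end{proof}

We call a diffeomorphism $\phi$ of $\T^2$ \emph{admissible} if there is $\delta\in\R^2_{>0}$ such
that, for every $x$, one of the matrices $\pm D_x\tilde\phi$ is non-negative and
$|D_x\tilde\phi|\,\delta>\delta$. Iterates of admissible maps are admissible.

\begin{lem}\label{lem:quadrant}
Let $\phi$ be an admissible analytic diffeomorphism of $\T^2$ which extends holomorphically to
$\D^2$.
\begin{enumerate}[(i)]
\item If $\phi(\D^2)\subseteq\D^2$, then $\phi$ has exactly one fixed point in $\D^2$. It is
attracting, and its multipliers $\lambda$ satisfy
\[
S_1(\phi)=\sum_{n\in\cN^1}\lambda^n,\qquad S_{-1}(\phi)=\omega\sum_{n\in\cN^{-1}}\lambda^n .
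\]
\item If $\phi(\D^2)\subseteq D^{(1,1)}$, then $S_1(\phi)=S_{-1}(\phi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $t\downarrow0$ we have, uniformly in $x$,
\[
\log|\phi(e^{ix-t\delta})|=-\im\tilde\phi(x+it\delta)=-t\,(D_x\tilde\phi)\delta+O(t^2).
\]
The left-hand side is negative, which rules out $(D_x\tilde\phi)\delta<-\delta$. So
$(D_x\tilde\phi)\delta>\delta$ for all $x$. For every small $t$ it follows that
$|\phi|<r:=e^{-t\delta}$ on $\{|z|=r\}$, and hence on $\{|z|\le r\}$ by the maximum principle. These
bidisks exhaust $\D^2$, so Lemma~\ref{lem:residue} gives the claims about the fixed point.

By \eqref{eq:jac} and a shift of $n$ by $(1,1)$,
\[
S_{-1}(\phi)=\omega\sum_{n\in\N_0^2}\int_{\T^2}\det D\phi(z)\;\phi(z)^nz^{-n}\,d\mu .
\]
Cauchy's theorem moves the integrals in this sum and in $S_1(\phi)$ to $\{|z|=r\}$.
Lemma~\ref{lem:residue}, with $W=1$ and with $W=\det D\phi$, then gives
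\[
1+S_1(\phi)=\frac1{(1-\lambda_1)(1-\lambda_2)},\qquad
S_{-1}(\phi)=\frac{\omega\lambda_1\lambda_2}{(1-\lambda_1)(1-\lambda_2)},
\]
which are the asserted series.

(ii) The map $\psi=(1/\phi_1,1/\phi_2)$ sends $\D^2$ holomorphically into $\D^2$. On $\T^2$ we have
$\psi=\bar\phi$ and $J_\psi=J_\phi$. The complex conjugates of the integrands in $S_1(\phi)$ and
$S_{-1}(\phi)$ are therefore
\[
\psi(z)^nz^n\quad(n\in\cN^1)\qquad\text{and}\qquad
\omega\,\psi(z)^{n-(1,1)}z^{n+(1,1)}\det D\psi(z)\quad(n\in\cN^{-1}).
\]
These functions are holomorphic on $\D^2$ and vanish at the origin, so their integrals are zero.
\end{proof}

\subsection{The spectral determinant}

Recall that a trace-class operator $L$ has an entire determinant $\det(\Id-\zeta L)$. Its zeros are
the reciprocals of the non-zero eigenvalues, counted with algebraic multiplicity, and for small
$\zeta$ it equals $\exp(-\sum_{k\ge1}\zeta^k\Tr(L^k)/k)$; see \cite{Sim}.

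\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion follows from Proposition~\ref{prop:gap}. Now assume the further hypotheses and
fix $\ell$.

The antiholomorphic involution $\rho(z)=(1/\bar z_1,1/\bar z_2)$ fixes $\T^2$ pointwise and
exchanges $D^\sigma$ with $D^{-\sigma}$. The holomorphic maps $\rho T^\ell\rho$ and $T^\ell$ agree
on $\T^2$, and hence everywhere. Since each bidisk is connected, this shows that $T^\ell$ either
preserves both bidisks or exchanges them. It also shows that $\rho$ carries fixed points of
$T^\ell$, or of $T^{2\ell}$, to fixed points with the conjugate multipliers.

The map $\iota$ is an automorphism of $\hat\C^2$ which takes the bidisks indexed by $\Sigma^{-1}$ to
those indexed by $\Sigma^1$. Thus $R_\ell$ is a copy of $T^\ell$ acting on $\D^2\cup D^{(1,1)}$. It
is admissible by (p-sec) and \eqref{eq:inverse}. By Lemma~\ref{lem:split}, we have
$\chi_T=\chi_{T,1}\,\chi_{T,-1}$ near $0$ with
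\[
\chi_{T,\ell}(\zeta)=\exp\Bigl(-\sum_{k\ge1}\frac{\zeta^k}k\,2\re S_\ell(R_\ell^k)\Bigr),
\]
provided that these series converge. We now compute them.

In case (i), Lemma~\ref{lem:quadrant}(i) and the symmetry $\rho$ give the fixed points $z_\sigma^*$
and the relations between them. The fixed point of $R_\ell$ in $\D^2$ is also that of $R_\ell^k$,
with the multipliers raised to the power $k$. The same lemma therefore gives
\[
2\re S_\ell(R_\ell^k)=\sum_{n\in\cN^\ell}\sum_{\sigma\in\Sigma^\ell}(\ell^s\lambda_\sigma^n)^k .
\]
Summing the logarithmic series over $k$ yields the stated product.

In case (ii), $R_\ell^2$ preserves orientation and both bidisks, while the odd powers of $R_\ell$
exchange the bidisks. Lemma~\ref{lem:quadrant} gives
\[
S_\ell(R_\ell^{2k-1})=0,\qquad
2\re S_\ell(R_\ell^{2k})=\sum_{n\in\cN^\ell}\sum_{\sigma\in\Sigma^\ell}(\lambda_\sigma^n)^k,
\]
and the stated product follows in the same way. By uniqueness, $T^\ell$ exchanges the two fixed
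points of $T^{2\ell}$. The derivatives of $T^{2\ell}$ at these points thus have the form $XY$ and
$YX$, so their eigenvalues agree. As unordered pairs, then,
$\lambda_\sigma=\lambda_{-\sigma}=\overline{\lambda_\sigma}$. Hence the two multipliers are real or
mutually conjugate, and the square roots in the product occur in equal pairs.

In both cases the product is entire, because $\sum_n|\lambda_\sigma^n|<\infty$.
\end{proof}

\begin{rem}\label{rem:weak}
The proof used (p-sec) only to show that $R_1$ and $R_{-1}$ are admissible. Theorem~\ref{thm:B}
therefore remains true if $T$ satisfies (sec) for some $P$ and these two maps are admissible.
\end{rem}

\section{Anosov maps with prescribed decay of resonances}\label{sec:decay}

\subsection{A family of maps}

All maps in this section are built from automorphisms and factors $b_a$ with real $a$. They
therefore commute with $I(z)=(1/z_1,1/z_2)$. Suppose that Theorem~\ref{thm:B} applies to such a map
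$T$. Suppose also that $T^\ell$, on its two bidisks, is conjugate by an automorphism to $V_\ell$ or
to $IV_\ell$, where $V_\ell(\D^2)\subseteq\D^2$. Let $\lambda$ and $\lambda'$ be the multipliers of
the fixed points of $V_1$ and $V_{-1}$ in $\D^2$. Since $(IV_\ell)^2=V_\ell^2$, both cases of the
theorem lead to the same conclusion. The moduli of the non-zero eigenvalues of $C_T$ other than $1$
are the non-zero numbers among
\begin{equation}\label{eq:moduli}
|\lambda^n|\quad(n\in\cN^1)\qquad\text{and}\qquad|(\lambda')^n|\quad(n\in\cN^{-1}),
\qquad\text{each counted twice.}
\end{equation}

For a product $\beta=b_{a_1}\cdots b_{a_k}$ with $k\ge1$ and real $a_j$, let
$U_\beta(z)=(\beta(z_1)z_2,z_1)$. This map belongs to $\F$, because
$G_a^{-1}\tau_{\mat1101}G_a(z)=(z_1b_a(z_2),z_2)$. Letting the $a_j$ tend to $0$ shows that it is
homotopic to $\tau_{M_k}$. We write $N_c=\mat0c10$.

\begin{lem}\label{lem:family}
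Let $T=I^eU_{\beta_1}\cdots U_{\beta_p}$ with $e\in\{0,1\}$ and $p\ge1$, and put $c_j=\beta_j(0)$.
Then $T$ satisfies (sec). Moreover \eqref{eq:moduli} holds, where $\lambda$ and $\lambda'$ are the
eigenvalues of $N_{c_1}\cdots N_{c_p}$ and $N_{c_p}\cdots N_{c_1}$.
\end{lem}

\begin{proof}
The derivative of the lift of $U_\beta$ is $M_y$ with $y=|\beta'(z_1)|>0$. Up to sign,
$D_x\tilde T$ is thus a product of matrices $M_y$ with $y$ in a fixed interval
$[y_0,y_1]\subset(0,\infty)$. Choose $\theta\in(0,1)$ with $\theta>1-y_0$. Each $M_y$ then satisfies
\eqref{eq:exp} with $\delta^+=(1,\theta)$ and $\delta^-=(\theta,1)$. In particular, $R_1$ and
$R_{-1}$ are admissible. For $P=\mat1\epsilon01$ we have
\[
P^{-1}M_yP=\begin{pmatrix}y-\epsilon&1+\epsilon(y-\epsilon)\\1&\epsilon\end{pmatrix}.
\]
For small $\epsilon>0$ these matrices are positive and still satisfy \eqref{eq:exp}. Hence $T$
satisfies (sec).

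Each $U_\beta$ maps $\D^2$ into itself and fixes $0$, with derivative $N_{\beta(0)}$ there. The
automorphism $\pi(z)=(z_2,1/z_1)$ takes the bidisks indexed by $\Sigma^{-1}$ to those indexed by
$\Sigma^1$, and $\pi U_\beta^{-1}\pi^{-1}=IU_\beta$. Consequently
$\pi T^{-1}\pi^{-1}=I^{e+p}U_{\beta_p}\cdots U_{\beta_1}$, and Theorem~\ref{thm:B} applies by
Remark~\ref{rem:weak}.
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By fact (a) of Section~\ref{sec:trace}, $\mathcal H$ contains some $\tau_M$ with $M$ hyperbolic.
Conjugation by an automorphism preserves $\F$ and (sec). It also preserves the spectrum, as it only
permutes the diagonal entries in \eqref{eq:powers}. By Lemma~\ref{lem:normal} we may thus assume
that $M=(-1)^eA$ with $A=M_{k_1}\cdots M_{k_p}$. For $c_j\in[0,1)$, the choice
$\beta_j(z)=b_{a_j}(z)^{k_j}$ with $a_j=-c_j^{1/k_j}$ gives a map $T\in\mathcal H\cap\F$ as in
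Lemma~\ref{lem:family}, with $\beta_j(0)=c_j$. Below, $c\in(0,1)$ is a parameter and $q=c^{p/2}$, so
that $q$ ranges over all of $(0,1)$.

(i) Take all $c_j=c$. Since $N_c^2=c\,\I$, all multipliers have modulus $q$. The moduli of the
non-zero eigenvalues are then $q^{|n_1|+|n_2|}$ with $n\in\Z^2$. There are $2k^2+2k+1$ points $n$
with $|n_1|+|n_2|\le k$, so $-j^{-1/2}\log|\Lambda_j|\to|\log q|/\sqrt2$.

(ii) Here $p$ is even. Take $c_j=c$ for odd $j$ and $c_j=0$ for even $j$. Since
$N_cN_0=\mat c000$ and $N_0N_c=\mat000c$, both pairs of multipliers are $(q,0)$. The moduli of the
non-zero eigenvalues are $q^{|k|}$ with $k\in\Z$, so $-j^{-1}\log|\Lambda_j|\to|\log q|/2$.

(iii) Let $a>0$ be small. The two maps used below fix $(1,1)$, and $|b_a'(1)|=(1+a)/(1-a)$. A
$C^1$-conjugacy to an automorphism would force the derivative at this fixed point to have integer
trace and determinant $\pm1$. (The same obstruction is used for related maps in \cite{Sh}.)

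If $p=1$, then $k_1\ge2$ by assumption. Take $T=I^eU_\beta$ with $\beta(z)=z^{k_1-1}b_a(z)$. As
$\beta(0)=0$, all multipliers vanish and $\chi_T=1$. The trace at $(1,1)$ is
$\pm\bigl(k_1-1+\frac{1+a}{1-a}\bigr)$, which is not an integer.

If $p\ge2$, then $A>0$ and $A_{11}\ge2$. The matrix $A$ satisfies \eqref{eq:exp} by the proof of
Lemma~\ref{lem:family}, so $T=I^e\tau_AG_a$ satisfies (p-sec) for small $a$. We have $T=I^eV_1$ and
$R_{-1}=I^{e+p}V_{-1}$, where $V_1=\tau_AG_a$ and $V_{-1}=G_a^{-1}\tau_{|A^{-1}|}$ are self-maps of
$\D^2$. The first component of $V_1$ is divisible by $z_1^2$ and the second by $z_1$. So $V_1$ fixes
$0$ with nilpotent derivative, and $\lambda=(0,0)$. The map $V_{-1}$ collapses the disk $\{z_1=0\}$
to the point $(0,a)$ of that disk. This point is therefore its fixed point, and
$\lambda'_1\lambda'_2=0$. By \eqref{eq:moduli}, $\chi_T=1$. The determinant at $(1,1)$ is
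$\pm\frac{1+a}{1-a}\ne\pm1$.
\end{proof}

\appendix
\section{A normal form and an example}

The following normal form is classical. We include a proof for completeness.

\begin{lem}\label{lem:normal}
Every hyperbolic $M\in\GL(\Z)$ is conjugate in $\GL(\Z)$ to $\pm M_{k_1}\cdots M_{k_p}$ for some
$p\ge1$ and $k_1,\dots,k_p\in\N$.
\end{lem}

\begin{proof}
After a change of sign, $M$ has an eigenvector $(\xi,1)$ with eigenvalue $\kappa>1$, and $\xi$ is
irrational. Let $\xi=[k_0;k_1,\dots]$ have convergents $p_j/q_j$, and put
$Q_j=M_{k_0}\cdots M_{k_j}=\mat{p_j}{p_{j-1}}{q_j}{q_{j-1}}$. We use \cite[Theorem~172]{HW}: if
$Q\in\GL(\Z)$ has bottom row $(q,q')$ with $q>q'>0$, and its M\"obius action sends some number
greater than $1$ to $\xi$, then $Q=Q_i$ for some $i$.

The matrix $Q_j$ sends the complete quotient $\xi_{j+1}>1$ to $\xi$, and hence so does $MQ_j$. Since
$p_j-q_j\xi\to0$, the bottom row of $MQ_j$ is $\kappa(q_j,q_{j-1})+o(1)$. For large $j$ we conclude
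that $MQ_j=Q_i$ with $q_i>q_j$. Thus $i>j$ and $Q_j^{-1}MQ_j=M_{k_{j+1}}\cdots M_{k_i}$.
\end{proof}

\begin{example}\label{ex:poles}
Let $h=b_a/b_{1/2}$ with real $a\ne1/2$, let $\Psi(z)=(z_1h(z_2),z_2)$, and let $A=\mat2111$. The
diffeomorphism $T=\tau_A\Psi\tau_A$ tends to $\tau_{A^2}$ in $C^1$ as $a\to1/2$. It therefore
satisfies (p-sec) for $a$ close to $1/2$. A direct computation gives
\begin{align*}
T(z)&=\bigl(z_1^5z_2^3\,h(z_1z_2)^2,\ z_1^3z_2^2\,h(z_1z_2)\bigr),\\
\iota T^{-1}\iota(z)&=\bigl(z_1^2z_2^3\,h(z_1z_2^2),\ z_1^3z_2^5\,h(z_1z_2^2)\bigr).
\end{align*}
The only pole of $h$ in $\D$ is $1/2$, so the zeros and poles of each component are disjoint in
$\D^2$. Both maps are therefore holomorphic from $\D^2$ to $\hat\C^2$ and, by reflection, from
$D^{(1,1)}$ to $\hat\C^2$. Thus $T^\ell$ extends holomorphically to $D^\sigma$ for $\ell=\pm1$ and
all $\sigma\in\Sigma^\ell$. However, $T(\D^2)$ contains both $(0,0)$ and $(\infty,\infty)$, so it
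lies in no bidisk $D^\sigma$.
\end{example}

\end{document}
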